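\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\title{Probing the light flavor decays of the top quark\\ with charge correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The decays $t\rightarrow Ws$ and $t\rightarrow Wd$ are expected to make up 0.18\% of all top quark decays,
far less than the 3\% uncertainty of the best measurement of $R={\cal B}(t\rightarrow Wb)/{\cal B}(t\rightarrow Wq)$.
That measurement and its proposed extension count tagged jets.
They need two inputs: the tagging rates of $b$ jets, and the fraction of selected jets which come from top quarks.
In this manuscript each input is traced to an exact invariance of the likelihood, and a method which needs neither is derived.
It uses a small table of opposite-sign minus same-sign lepton-jet counts in dilepton events.
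Under a charge symmetry condition and a factorization condition, a ratio of determinants of this table is proportional to $1-R$.
All remaining calibrations then give relative uncertainties on $1-R$ rather than on $R$.
The variance is obtained in closed form and shown to be minimal, and the bias from any failure of the two conditions is given exactly.
With benchmark inputs, some of them assumed, the statistical uncertainty on $R$ is 0.5\% for 140~fb$^{-1}$ and 0.1\% for 3~ab$^{-1}$.
The results are analytical, and no simulation was performed.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The Standard Model (SM) accommodates the hierarchy of quark mixing without explaining it.
The hierarchy is strongest for the top quark, whose couplings to the $s$ and $d$ quarks are known precisely only from loop processes and from the unitarity of the CKM matrix.
New particles can affect both, so a determination from tree level decays is of interest. The relevant quantity is
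\begin{equation}
x \equiv 1-R = \frac{{\cal B}(t\rightarrow Ws)+{\cal B}(t\rightarrow Wd)}{\sum_{q=d,s,b}{\cal B}(t\rightarrow Wq)} ,
\label{eq:x}
\end{equation}
with SM value $x_{SM}=|V_{ts}|^2+|V_{td}|^2\approx 1.76\times10^{-3}$.

Silva and Gallinaro~\cite{SG} proposed to fit $R$ to the $b$-tag multiplicity of $t\bar t$ dilepton events at the Large Hadron Collider (LHC).
They take the $b$-tagging efficiency $\varepsilon_b$ from other samples.
The probability $\alpha$ that a jet from a top decay is selected is taken from the lepton-jet mass spectrum.
With an extension of this method CMS found $R=1.014\pm0.003\,({\rm stat})\pm0.032\,({\rm syst})$, and $R>0.955$ at 95\% C.L.~\cite{CMS}.
This appears to be still the most precise measurement. Single top production gives a somewhat weaker constraint~\cite{CMSst}.

Two lines of improvement have been proposed since.
Faroughy, Kamenik, Szewc and Zupan~\cite{FKSZ}, in the work closest to the present one, add a light quark tagger to the counting model.
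They project that $x=0$ could be excluded at 95\% C.L. at the High Luminosity LHC, if the rate at which $b$ jets pass this tagger is known to 5\%.
Other authors train classifiers to recognize $t\rightarrow Ws$~\cite{Ali,Jang,Heo}.
The projection of Ref.~\cite{Heo} exceeds $5\sigma$ with 138~fb$^{-1}$, with the size of the simulated samples as the only systematic uncertainty.

All these methods must be told how many light-looking jets to expect from i) $b$ jets which escape identification, and ii) jets which do not come from a top decay (``misassigned'' jets).
The first number is hard to calibrate because the natural source of pure $b$ jets is the $t\bar t$ sample itself, whose purity is $R$.
The second will be seen to require, for tag counting, a knowledge of $\alpha$ at the per mille level.

The method presented here removes both inputs.
It relies on the quark from $t\rightarrow W^+q$ being negative, whatever its flavor.
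Misassigned jets cancel in the difference between opposite-sign and same-sign lepton-jet pairs, and the $b$ jets which remain are eliminated by taking a determinant.
The limits of tag counting are derived in Sec.~\ref{sec:counting}.
The method, its conditions of validity and its precision are the subject of Sec.~\ref{sec:probing}, and conclusions are drawn in Sec.~\ref{sec:conclusion}.

\section{Top quark decays: tag counting and its limits}
\label{sec:counting}

The models of Refs.~\cite{SG,CMS,FKSZ} share the following structure.
An event with $n$ jets contains $i=0,1,2$ jets from top decays with probability $\alpha_i$, and $\alpha=\alpha_2+\alpha_1/2$.
Each jet independently receives one label $y$, such as ``$b$-tagged'', ``$q$-tagged'' or ``untagged''.
The label probabilities are $f_b(y)$ and $f_q(y)$ for $b$ and light jets from top decays, and $f_m(y)$ for misassigned jets.
The generating function of the label multiplicities is
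\begin{equation}
G=\sum_{i=0}^{2}\alpha_i\,P^iF^{\,n-i},\qquad P=\sum_y p(y)z_y,\qquad F=\sum_y f_m(y)z_y ,
\label{eq:G}
\end{equation}
where $p=(1-x)f_b+xf_q$. Two transformations leave $G$, and hence every expected yield, unchanged.

The first is the known correlation between $R$ and $\varepsilon_b$. The vector $p$ is not modified by
\begin{equation}
x\rightarrow x',\qquad f_b\rightarrow \frac{p-x'f_q}{1-x'} .
\label{eq:flat1}
\end{equation}
This holds for any number of labels, and in all channels at once.
Fitting $\varepsilon_b$ in one channel and $R$ in another, as in the iteration of Ref.~\cite{SG}, therefore adds no information along this direction.

The second transformation mixes misassigned jets into the definition of a top jet.
Substituting $P=(P'-cF)/(1-c)$ in Eq.~\ref{eq:G} shows that $G$ is reproduced by
\begin{equation}
p'=(1-c)\,p+c\,f_m,\qquad
\alpha_2'=\frac{\alpha_2}{(1-c)^2},\qquad
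\alpha_1'=\frac{\alpha_1}{1-c}-\frac{2c\,\alpha_2}{(1-c)^2},
\label{eq:flat2}
\end{equation}
with $\alpha_0'=1-\alpha_1'-\alpha_2'$. Positive probabilities stay positive for small $c$ of either sign.
One finds $\alpha'=\alpha/(1-c)$.
Binomial parametrizations of the $\alpha_i$, and mixtures of them, are preserved since $\alpha P+(1-\alpha)F=\alpha'P'+(1-\alpha')F$.
The invariance applies to any set of event categories with a common $f_m$.

Its effect can be computed for the benchmark used in the projection of Ref.~\cite{FKSZ}, where:
\begin{itemize}
\item $b$ and light jets are $b$-tagged with probabilities $\varepsilon_b$ and $\varepsilon_q\le\varepsilon_b$, and $\varepsilon_b$ is known to 2\%;
\item they are $q$-tagged with probabilities $0.16\,\bar\varepsilon_b$ and $0.69\,\bar\varepsilon_q$, where $\bar\varepsilon_b\le\bar\varepsilon_q$ are the probabilities to fail a looser $b$ tag;
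\item in all categories, both rates for misassigned jets are 0.85 times those for light jets.
\end{itemize}
Combine Eqs.~\ref{eq:flat1} and \ref{eq:flat2}. To first order in $x$, $\delta x$ and $c$, the yields do not change if
\begin{equation}
\delta f_b=c\,(f_m-f_b)-\delta x\,(f_q-f_b),\qquad \delta\alpha/\alpha=c .
\end{equation}
The $q$-tag component of $\delta f_b$ vanishes for $c=\gamma\,\delta x$, where
\begin{equation}
\gamma=\frac{0.69-0.16\,\bar\varepsilon_b/\bar\varepsilon_q}{0.85\times0.69-0.16\,\bar\varepsilon_b/\bar\varepsilon_q},
\qquad \frac{1}{0.85}\le\gamma<1.25 .
\end{equation}
The $b$-tag component is then $\delta\varepsilon_b=[(0.85\gamma-1)\varepsilon_q-(\gamma-1)\varepsilon_b]\,\delta x$, so that $|\delta\varepsilon_b|\le0.25\,\varepsilon_b|\delta x|$.
Only the external constraints on $\alpha$ and $\varepsilon_b$ oppose this shift.
Let $\delta_\alpha$ be the relative uncertainty on $\alpha$.
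For data equal to their expectation, the profile likelihood obeys
\begin{equation}
-2\Delta\ln{\cal L}\le(\delta x)^2\left[\left(\frac{1.25}{\delta_\alpha}\right)^2+\left(\frac{0.25}{0.02}\right)^2\right]
\label{eq:floor}
\end{equation}
{\em for every working point and every luminosity}.

CMS quotes a systematic uncertainty of 3--10\% on the fraction of correctly assigned jets, and a larger total uncertainty~\cite{CMS}.
With $\delta_\alpha=3\%$, Eq.~\ref{eq:floor} implies an uncertainty on $R$ of at least 0.023.
If each of the nine categories had an independent 3\% constraint, then effectively $\delta_\alpha=1\%$ and the bound would be 0.008.
Even then $x_{SM}$ would differ from zero by at most $0.22\sigma$, and $2\sigma$ would require $\delta_\alpha\lesssim0.1\%$.

This limit is absent from the projection of Ref.~\cite{FKSZ} because the six nuisance parameters floated there are all tagging rates.
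With $\alpha$ fixed only Eq.~\ref{eq:flat1} remains.
At the working point used below, a 5\% uncertainty on the $q$-tag rate of $b$ jets then gives $\delta x\approx0.05\times0.008/(0.421-0.008)\approx0.001$.

\section{Probing the light flavor in $t\bar t$ events}
\label{sec:probing}

Removing the two invariances takes an observable to which misassigned jets do not contribute, and a property of $b$ jets which can be used without knowing their efficiencies.
Each ingredient used for this purpose is known in another context.
The charge of a jet can be estimated from its momentum-weighted tracks~\cite{FF} or from a soft muon.
Its correlation with the lepton charge has served to measure the top quark charge~\cite{CDF} and CP asymmetries~\cite{ATLAScp}, and both charges are among the network inputs of Ref.~\cite{Heo}.
The subtraction of same-sign from opposite-sign events is standard in $W+c$ production, where it is also used to calibrate taggers~\cite{ATLASbtag}.
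Pairs of nearly independent selections underlie the D0 calibration of $b$-tagging~\cite{D0}, as well as the ABCD background estimate and its extensions~\cite{ABCD}.
What is new here, as far as is known, is the application of such a factorization to a signed table, and the resulting determination of $R$ without $\varepsilon_b$ and $\alpha$.

\subsection{Description of the method}
\label{subsec:method}

Events with two oppositely charged leptons and two jets are considered.
A jet is called a {\em probe} if the other jet passes a tight $b$ tag.
An algorithm which does not use the charges pairs the probe with one of the leptons, of charge $Q_\ell=\pm1$.
For a fixed integer $r\ge1$, each probe is given:
\begin{itemize}
\item a row $u=0,\dots,r$, which is a bin of a lifetime discriminator. Row 0 is the least $b$-like and contains no jet passing the tight tag;
\item a column $v=0,\dots,r$, which is a class of charge tag. Column 0 contains quark-like jets without soft leptons. The others contain signatures of heavy flavor decay, such as a soft muon. Jets in no class are dropped;
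\item a sign $Q_j=\pm1$, taken from the jet charge in column 0 and from the decay product in the others.
\end{itemize}
Let $s=-Q_jQ_\ell$, which is $+1$ for opposite signs (OS) and $-1$ for same signs (SS).
The observable is the matrix
\begin{equation}
\hat D_{uv}=N^{OS}_{uv}-N^{SS}_{uv} .
\end{equation}
Splitting the probes according to their origin, its expectation is
\begin{equation}
D=R\,B+x\,L+M .
\label{eq:D}
\end{equation}
Here $B$ ($L$) is the table which the probes from top decays would give if their parent always decayed to a $b$ (light) quark.
The table $M$ collects all other probes, including those in background events.
Equation~\ref{eq:D} involves no model of the jet multiplicity or of the correlations between jets.
In the method it is assumed that:
\begin{enumerate}
\item misassigned probes are as often OS as SS, i.e. $M=0$;
\item the $(r+1)\times(r+1)$ matrix $B$ has rank $r$, and its block with $u,v\ge1$ is invertible.
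\end{enumerate}
No entry of $B$ is supposed to be known.
The number, flavor and kinematics of the misassigned jets are otherwise arbitrary.
The two assumptions are examined in Secs.~\ref{subsec:misassignment} and \ref{subsec:bjets}.
Neither can simply be dropped, because an unconstrained $M$ or $B$ would absorb the term $xL$.

Denote by $\bullet$ the indices $1,\dots,r$. For a matrix $X$ with $X_{\bullet\bullet}$ invertible, consider the Schur complement
\begin{equation}
S(X)=\frac{\det X}{\det X_{\bullet\bullet}}=X_{00}-X_{0\bullet}X_{\bullet\bullet}^{-1}X_{\bullet0}
\end{equation}
and the row and column vectors
\begin{equation}
g=\left(1,\;-X_{0\bullet}X_{\bullet\bullet}^{-1}\right),\qquad
h=\begin{pmatrix}1\\-X_{\bullet\bullet}^{-1}X_{\bullet0}\end{pmatrix}.
\label{eq:gh}
\end{equation}
By direct multiplication, $(gX)_\bullet=0$, $(Xh)_\bullet=0$ and $gXh=S(X)$.

Now let $Y=X+E$, with $Y_{\bullet\bullet}$ invertible.
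Replace row 0 of $Y$ by the combination of rows with coefficients $g$, and then column 0 by the combination of columns with coefficients $h$.
As $g_0=h_0=1$, neither $\det Y$ nor $Y_{\bullet\bullet}$ changes, and so neither does $S(Y)$.
The new $00$ entry is $S(X)+gEh$. The rest of row 0 is $(gE)_\bullet$, and the rest of column 0 is $(Eh)_\bullet$. Therefore
\begin{equation}
S(X+E)=S(X)+gEh-(gE)_\bullet\,Y_{\bullet\bullet}^{-1}\,(Eh)_\bullet .
\label{eq:lemma}
\end{equation}
With $X=RB$ and $E=xL+M$ this becomes
\begin{equation}
S(D)=x\,C+R\,S(B)+gMh-(gE)_\bullet\,D_{\bullet\bullet}^{-1}\,(Eh)_\bullet,\qquad C\equiv gLh .
\label{eq:master}
\end{equation}
Equation~\ref{eq:master} is exact. It needs only $R>0$ and the invertibility of $B_{\bullet\bullet}$ and $D_{\bullet\bullet}$.

Assumption 1 gives $E=xL$, and assumption 2 gives $S(B)=0$. It follows that
\begin{equation}
S(D)=x\,C-x^2\,(gL)_\bullet\,D_{\bullet\bullet}^{-1}\,(Lh)_\bullet .
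\label{eq:quadratic}
\end{equation}
Light jets rarely enter the columns $v\ge1$, and from now on $L_{uv}=0$ is taken there.
Then $(gL)_\bullet=0$ and the term in $x^2$ is absent.
(If this is not exact, $C$ changes slightly and Eq.~\ref{eq:quadratic} gives a correction of relative order $x$.)
For $C\neq0$ one obtains the main result:
\begin{equation}
\boxed{\;1-R=\frac{1}{C}\,\frac{\det D}{\det D_{\bullet\bullet}}\;},\qquad
C=L_{00}-D_{0\bullet}D_{\bullet\bullet}^{-1}L_{\bullet0} .
\label{eq:main}
\end{equation}
The expression for $C$ uses $D_{uv}=RB_{uv}$ for $v\ge1$. For $r=1$, with $\rho=D_{01}/D_{11}$, it reads
\begin{equation}
1-R=\frac{D_{00}-\rho\,D_{10}}{L_{00}-\rho\,L_{10}} .
\label{eq:main1}
\end{equation}

Two consequences follow.
First, $R=1$ implies $\det D=0$, so that evidence for $t\rightarrow Ws,Wd$ requires no calibration at all.
Second, the only external quantity is the normalization $C$, and
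\begin{equation}
|\delta R|=(1-R)\,|\delta C/C| .
\end{equation}
In the $b$-tag multiplicity fit one has instead $|\delta R|\approx R\,|\delta\varepsilon_b/\varepsilon_b|$.
At the SM point, a given relative calibration error thus weighs about 570 times less.

\subsection{Dilepton sample selection}
\label{subsec:selection}

A benchmark with $r=1$ is used to attach numbers to the formulae. None of the derivations depends on it.
It is restricted to two-jet $e\mu$ events, with the selection of Ref.~\cite{CMS}.
In that category CMS finds a $t\bar t$ purity of 0.85, a ratio of single top to $t\bar t$ events of 0.062, and 1.43 jets from top decays per event.
A binomial model then gives $\alpha_2\approx0.57$ and $\alpha_1\approx0.30$.
The tight tag is assumed to be 80\% efficient, and its mistag rate is neglected.
A sample of $N$ events thus contains $N_t=0.8\times2\alpha_2N=0.912\,N$ probes from top decays.
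For each of them there are $\omega=\alpha_1/2\alpha_2=0.263$ misassigned probes.

CMS selected 38892 $e\mu$ events in 19.7~fb$^{-1}$ at 8~TeV.
This yield is scaled to 13~TeV by the ratio of cross sections, $832/253$, and half of the events are assumed to have two jets.
The result is $N\approx4.5\times10^5$ for 140~fb$^{-1}$ and $N\approx10^7$ for 3~ab$^{-1}$.

Let $e=\pm1$ be the sign of the charge of the quark from the top decay, so that $s=(Q_je)(-Q_\ell e)$.
The first factor has mean $A$, the analyzing power of the charge tag. The second has mean $d$, the dilution of the pairing.
Each equals twice the probability of a correct answer, minus one.
In the benchmark the row, the charge tag and the pairing are independent for a given flavor, and
\begin{equation}
B_{uv}=N_t\,d\,P_b(u)\,P_b(v)\,A_{b,v},\qquad L_{u0}=N_t\,d\,P_q(u)\,P_q(v=0)\,A_q .
\label{eq:factorized}
\end{equation}
The pairing is correct in 84.5\% of the events in the study of Ref.~\cite{Alhazmi}, which includes detector smearing but no extra radiation. Hence $d=0.69$.
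The other inputs are listed in Tab.~\ref{tab:inputs}.

\begin{table}[htp]
\caption{Benchmark inputs. Values marked with an asterisk are assumptions of this manuscript.
The others come from the references shown, which concern different detectors and selections.
The rates in the bin $u=v=0$ are the $q$-tag rates of Ref.~\cite{FKSZ}.}
\label{tab:inputs}
\begin{center}
\begin{tabular}{lccc}\hline
Quantity & $b$ jet & light jet & misassigned jet\\ \hline\hline
$P(u=0)$, fails lifetime tag~\cite{FKSZ} & 0.05 & 0.61 & 0.61\\
$P(v=0)$, quark-like~\cite{FKSZ} & 0.16 & 0.69 & $0.85\times0.69$\\
$P(v=1)$, soft muon~\cite{ATLAScsc} & 0.10 & $0^*$ & $0.02^*$\\
$A$ of the jet charge~\cite{CDF} & 0.22 & $0.40^*$ & --\\
$A$ of the soft muon & $0.30^*$ & -- & --\\ \hline
\end{tabular}
\end{center}
\end{table}

They give $\rho=0.0526$, $\kappa\equiv D_{10}/D_{11}=1.17$ at $x=0$, and
\begin{equation}
C=N_t\,d\,A_q\times0.69\times(0.61-0.39\rho)=0.112\,N_t,\qquad B_{00}=0.00121\,N_t .
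\label{eq:Cnum}
\end{equation}

\subsection{Jet misassignment cancellation in data}
\label{subsec:misassignment}

Consider a misassigned probe initiated by a parton of type $f$.
Let $\Omega$ stand for all the information in the event which does not involve charges, including $u$ and $v$.
Given $f$ and $\Omega$, the fragmentation of this parton is taken to be independent of which lepton is the positive one.
Then $Q_j$ and $Q_\ell$ are conditionally independent.
Denoting their conditional means by $q_f(\Omega)$ and $\Delta_f(\Omega)$, one has
\begin{equation}
M_{uv}=-N^m_{uv}\,\big\langle\, q_f(\Omega)\,\Delta_f(\Omega)\,\big\rangle_{uv},
\label{eq:M}
\end{equation}
where the average runs over the $N^m_{uv}$ misassigned probes expected in the bin.

Assumption 1 therefore holds if, for each kind of jet, {\em either} factor vanishes:
\begin{itemize}
\item $q_f=0$ for gluon jets in a charge symmetric detector, by the charge conjugation invariance of fragmentation. This covers gluons radiated in the top decay, however strongly they are correlated with a lepton;
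\item $\Delta_f=0$ whenever the rate is unchanged by exchanging the two lepton charges. The excess of $u$ quarks in the proton, or a charge bias of the tracker, then has no effect.
\end{itemize}
The models of Sec.~\ref{sec:counting} make no distinction between the two leptons, and in them $M=0$.
No value of $\alpha$ and no template of the lepton-jet mass is needed.
Equation~\ref{eq:flat2} no longer hides a shift in $x$, since misassigned jets cannot imitate an excess of OS pairs.

In real collisions the cancellation is not perfect.
In $qg\rightarrow t\bar tq$ both factors differ from zero, owing to the QCD charge asymmetry.
The related energy asymmetry reaches about 4\% for boosted top quarks with a hard central jet~\cite{ATLASea}.
Lepton+jets events with a misidentified lepton also contribute, because the jets from the hadronic $W$ boson are correlated with the charge of the genuine lepton.
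Keeping the dominant bin, and writing $a=M_{00}/N^m_{00}$, Eq.~\ref{eq:master} gives the bias
\begin{equation}
\delta x=\frac{a\,N^m_{00}}{C}=\frac{0.263\times0.358}{0.112}\,a=0.84\,a .
\label{eq:biasM}
\end{equation}
For tag counting the corresponding relation is $\delta x\approx0.85\,\delta\alpha/\alpha$.
The uncertainty on a rate has thus been replaced by a product of two asymmetries.

As an order of magnitude only, a quark fraction of one half with flavor-averaged $|q_f|\approx0.2$ and $|\Delta_f|\approx1\%$ gives $|a|\approx10^{-3}$.
The true value may be several times larger, and would then have to be subtracted at high luminosity.
The QCD part can be calculated, and checked with the third jet of events having two $b$ tags.
The part from misidentified leptons can be studied by inverting the lepton isolation.

\subsection{Estimate of the $b$ jet contribution from data}
\label{subsec:bjets}

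Suppose that the $b$ jets are a mixture of $r$ classes, with unknown proportions and efficiencies.
Suppose also that within each class the row $u$ is independent of the pair $(v,s)$.
Each class contributes to $B_{uv}$ a function of $u$ times a function of $v$, so the rank of $B$ is at most $r$ and $S(B)=0$.
For $r=1$ this is the factorization between the two taggers adopted in Eq.~(16) of Ref.~\cite{FKSZ}, extended to the sign and to a second column.
In that case the efficiency of the lifetime tag is
\begin{equation}
P_b(u=1)=\frac{B_{11}}{B_{01}+B_{11}}=\frac{D_{11}}{D_{01}+D_{11}} ,
\end{equation}
whatever the values of $R$ and $\alpha$. The efficiency and $R$ are then measured in the same sample.

The physical basis of the assumption is that the proper decay time $t$ of a $b$ hadron is independent of its production and of its decay mode, except through its species and through mixing.
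Consider an ideal detector in which $u$ is a bin of $t$ and nothing else depends on the decay position.
Neglect lifetime differences and CP violation.
Every signed rate is then a combination of $e^{-\Gamma t}$, $e^{-\Gamma t}\cos\Delta m_dt$ and $e^{-\Gamma t}\cos\Delta m_st$, and the rank is at most 3 for any choice of charge tags.

A real lifetime discriminator also depends on the track multiplicity and on the momenta.
Moreover, mixing lowers the time-integrated muon asymmetry by about one quarter, and need not lower that of the jet charge equally.
Violations of the $r=1$ condition by tens of percent are therefore plausible.
With $\xi=S(B)/B_{00}$, Eqs.~\ref{eq:master} and \ref{eq:Cnum} give the bias
\begin{equation}
\delta x=\frac{R\,\xi\,B_{00}}{C}\approx0.011\,\xi .
\label{eq:biasB}
\end{equation}
The coefficient is proportional to the probability for a $b$ jet to enter the bin $u=v=0$, which is 0.008 in the benchmark.
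The value of $\xi$ may be reduced by binning in jet $p_T$ and $\eta$, by decorrelating the taggers~\cite{ABCD}, or by raising $r$ at some cost in precision.
The rank can be tested on additional $b$-like rows, where light jets are negligible.
Such a test does not prove that the condition extends to row 0.

\subsection{Measurement of $R$}
\label{subsec:measurement}

The estimator is $\hat x=S(\hat D)/C$.
Equation~\ref{eq:lemma} with $X=D$ and $E=\hat D-D$ gives
\begin{equation}
S(\hat D)=g\hat Dh+{\cal O}(1),
\end{equation}
where $g$ and $h$ are now built from $D$.
The remainder is bounded in probability as $N\rightarrow\infty$, because $E$ grows as $\sqrt N$ and $D_{\bullet\bullet}$ as $N$.
The leading term is a sum, over a Poisson number of independent events, of the bounded quantity $T=\sum_{\rm probes}s\,g_uh_v$.
By the central limit theorem $\hat x$ is asymptotically Gaussian, with mean $S(D)/C$ and variance
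\begin{equation}
\sigma_x^2=V/C^2,\qquad V=N\langle T^2\rangle .
\label{eq:variance}
\end{equation}
In data $V$ is estimated by summing $T^2$ over the events, which includes any correlation between two probes.

For $r=1$ one has $g=(1,-\rho)$ and $h=(1,-\kappa)^T$.
An event has two probes only if both jets pass the tight tag, and then both are in row 1.
Using $(T_1+T_2)^2\le2T_1^2+2T_2^2$ for these events,
\begin{equation}
V\le N_{00}+\kappa^2N_{01}+2\rho^2\left(N_{10}+\kappa^2N_{11}\right),
\end{equation}
where $N_{uv}$ is the expected sum of the OS and SS counts.
In the benchmark $(N_{00},N_{01},N_{10},N_{11})=(0.102,\,0.0082,\,0.212,\,0.097)\,N_t$.
The bound is $0.115\,N_t$, less than 2\% of which comes from row 1, and
\begin{equation}
\sigma_R\approx\frac{3.2}{\sqrt N}\left(\frac{0.40}{A_q}\right)\left(\frac{0.69}{d}\right).
\label{eq:sigma}
\end{equation}

The normalization $C$ involves $N_t$, $d$ and the response to light jets, which depends on the ratio of $s$ to $d$ quarks.
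These can be taken from tag counting, from simulation and from hadronic $W$ decays, and an accuracy of 20\% is sufficient.
Table~\ref{tab:errors} collects the contributions to the uncertainty.

\begin{table}[htp]
\caption{Uncertainty on $R$ for the benchmark, with $x=x_{SM}$.
The coefficients are derived in the text. The variations in parentheses are illustrative choices, and so is the total.}
\label{tab:errors}
\begin{center}
\begin{tabular}{lccc}\hline
Source & $|\delta R|$ & 140~fb$^{-1}$ & 3~ab$^{-1}$\\ \hline\hline
Statistics & $3.2/\sqrt N$ & 0.0047 & 0.0010\\
$\varepsilon_b$, $\alpha$, $f_m$ (other than through $C$) & 0 & 0 & 0\\
Normalization $C$ (20\%) & $x\,\delta C/C$ & 0.0004 & 0.0004\\
Residual asymmetry $a$ ($10^{-3}$) & $0.84\,a$ & 0.0008 & 0.0008\\
Non-factorization $\xi$ (20\%) & $0.011\,\xi$ & 0.0022 & 0.0022\\ \hline
Total (quad sum) & & 0.0053 & 0.0026\\ \hline
\end{tabular}
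\end{center}
\end{table}

The totals are to be compared with 0.032 for the CMS measurement.
They are also below the bound of 0.008--0.023 which Eq.~\ref{eq:floor} sets on tag counting, with the same taggers and unlimited luminosity.
This ordering survives large changes of the assumed inputs.
If the charge of light jets is measured no better than that of $b$ jets ($A_q=0.22$), the totals become 0.010 and 0.005.
With $A_q=0.40$, the total at 3~ab$^{-1}$ stays below 0.008 even for $\xi=50\%$ and $a=0.6\%$ together.

The gain lies in the systematic uncertainties.
The statistical uncertainty at 3~ab^{-1} is similar to the precision which tag counting would reach at this working point if $\alpha$ were known exactly.
It is larger than that of Ref.~\cite{Heo}, where the simulation is trusted.

\subsection{Combination of results in different channels}
\label{subsec:combination}

The sample can be divided into cells $k$ according to the lepton flavors, the jet kinematics or the quality of the pairing.
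Events with more jets can be added, since Eqs.~\ref{eq:D}--\ref{eq:main} and \ref{eq:variance} do not depend on the jet multiplicity.
The cells must contain distinct events, be well populated and be defined without the charges.
If the assumptions hold in each of them, then $S(D_k)=xC_k$.
The ratio $\sum_kw_kS(\hat D_k)/\sum_kw_kC_k$ thus converges to $x$ for any fixed weights, and weights from an imperfect simulation introduce no bias.
Its variance is $\sum_kw_k^2V_k/(\sum_kw_kC_k)^2$.
By the Cauchy-Schwarz inequality this is smallest for $w_k=C_k/V_k$, which gives
\begin{equation}
\sigma_x^{-2}=\sum_kC_k^2/V_k .
\label{eq:combined}
\end{equation}

No unbiased estimator built from the same counts does better at $x=0$, unless more is assumed about the $b$ jets or the misassigned jets.
To show this, keep at most one probe per event.
The counts in a cell are then independent Poisson variables with means $\mu^\pm_{uv}=(N_{uv}\pm D_{uv})/2$.
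As in an unconstrained fit, $x$ may take either sign.
\begin{itemize}
\item Each $N_{uv}$ is a free parameter, since the misassigned yield in each bin is positive and unknown.
\item Each $D_{uv}$ other than $D_{00}$ is free, since these entries can be chosen at will in a matrix $B$ of rank $r$.
\item Given those entries, $D_{00}$ is in one-to-one correspondence with $x$, by Eq.~\ref{eq:main}.
\end{itemize}
The means therefore range over an open set, on which $x=S(D)/C$ is a smooth function.
At $x=0$ one has $S(D)=0$, and Eq.~\ref{eq:lemma} gives $\partial x/\partial\mu^\pm_{uv}=\pm g_uh_v/C$.
The Fisher information of a Poisson mean is $1/\mu$, so the Cram\'er-Rao bound is
\begin{equation}
\sum_{u,v,\pm}\mu^\pm_{uv}\left(\frac{\partial x}{\partial\mu^\pm_{uv}}\right)^2=\frac{1}{C^2}\sum_{u,v}N_{uv}\,g_u^2h_v^2=\frac{V}{C^2} .
\end{equation}
Different cells are independent and share no nuisance parameter.
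Their information on $x$ therefore adds, and Eq.~\ref{eq:combined} attains the bound.

\subsection{Lower limit on $R$}
\label{subsec:limit}

For a limit, assumption 2 can be replaced by the weaker condition $B_{00}\ge0$.
This only asks that the $b$ jets in that bin be OS at least as often as SS.
The argument is a signed version of the usual bound on a mixture fraction~\cite{topics}.
If $|a|\le a_{max}$, Eq.~\ref{eq:D} gives $xL_{00}\le D_{00}+a_{max}N_{00}$.
An event has at most one probe in row 0, so $\hat D_{00}$ is a difference of independent Poisson counts, with variance $N_{00}$.
If $L_{00}\ge L_{00}^{min}>0$, the limit
\begin{equation}
1-R\le\frac{\hat D_{00}+1.645\sqrt{N_{00}}+a_{max}N_{00}}{L_{00}^{min}}
\end{equation}
has an asymptotic coverage of at least 95\%, for any efficiency and any correlation of the taggers on $b$ jets.

In the benchmark $L_{00}=0.116\,N_t$.
For the SM with 140~fb$^{-1}$ and $a_{max}=0$, the expected limit is $1-R<0.0018+0.0104+0.0071\approx0.019$.
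The three terms are the signal, the $b$ jets and the statistical fluctuation.
With $a_{max}=10^{-3}$ and $L_{00}^{min}=0.8\,L_{00}$ it becomes 0.025.
The present limit, which needs a calibrated $\varepsilon_b$, is 0.045~\cite{CMS}.

\section{Conclusions}
\label{sec:conclusion}

The LHC produces enough top quarks to probe their light flavor decays, and the difficulty lies in predicting what else looks like a light jet.
Tag counting was shown to be limited by two exact invariances.
Besides the known one between $R$ and $\varepsilon_b$, there is one between $R$ and the jet misassignment.
In the benchmark of Ref.~\cite{FKSZ}, and with $\alpha$ known as well as at present, it keeps the uncertainty on $R$ at about 0.8\% or more at any luminosity.

In this manuscript a method free from both limitations was derived.
If the misassigned jets are charge symmetric and the signed table of the $b$ jets is singular, $1-R$ is given by Eq.~\ref{eq:main}.
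No $b$ jet calibration or misassignment model is then needed, and the only external input multiplies $1-R$.
At $R=1$ the estimator attains the Cram\'er-Rao bound, and Eq.~\ref{eq:master} gives its bias when the two conditions fail.

These statements are analytical, whereas the numerical prospects are conditional.
They rest on a benchmark with several assumed inputs, and the residuals $a$ and $\xi$ have not been computed here.
Their determination requires a full detector simulation and control samples in data.
With the illustrative values adopted, the uncertainty on $R$ is about 0.5\% with data already recorded and about 0.3\% at the High Luminosity LHC.
This is not enough to observe the SM value of $1-R$.
That would take $\xi$ at the level of a few percent, $a$ at a few times $10^{-4}$, and more statistical power than the two-jet $e\mu$ benchmark provides.

\end{document}
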